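# Critical thresholds in multidimensional damped Euler–Poisson systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the damped, pressureless Euler–Poisson system with repulsive force and constant background on the torus $\mathbb T^d$, $d\ge2$, with the full nonlocal force and no symmetry. We prove that exact critical thresholds exist in two settings. First, near every regular critical datum, a Lipschitz hypersurface separates the data with global smooth solutions from the data whose density blows up. This applies, for every damping coefficient, to planar data that touch the one dimensional threshold curve nondegenerately. Second, for any density, any nondegenerate velocity profile and sufficiently strong damping, there is exactly one critical velocity amplitude. Both results rest on estimates for the flow map that lose finitely many derivatives but stay uniform as its Jacobian approaches zero.

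## 1. Introduction

Smooth compressible flows usually break down in finite time [13]. A repulsive electric force can prevent this. Engelberg, Liu and Tadmor [12] showed that a one dimensional pressureless Euler–Poisson flow stays smooth precisely when its initial data lie on one side of a *critical threshold*. This paper asks whether such a threshold exists in higher dimensions. We consider

$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad u_t+u\cdot\nabla u=-k\nabla\phi-\nu u,\qquad -\Delta\phi=\rho-c \tag{1.1}
$$

on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, with $k,c,\nu>0$. The data $D=(\rho_0,u_0)$ are smooth, with $\rho_0>0$ and $\int\rho_0=c$.

For $d=1$, Bhatnagar and Liu [3] determined the threshold in all damping regimes. Along each particle path, $s=1/\rho$ solves

$$
s''+\nu s'+kcs=k, \tag{1.2}
$$

and the solution is global if and only if $s$ never vanishes. The threshold curve is the orbit of (1.2) that grazes $s=0$. For $d\ge2$ the velocity gradient is driven by Riesz transforms of the density, and there is no closed equation along a path. The multidimensional question is singled out as largely open in [3]; see also [14].

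Our objective is to prove that the threshold nevertheless exists as an exact dividing set, with no gap between the subcritical and supercritical data. We obtain:

1. a Lipschitz threshold hypersurface near every regular critical datum (Theorem 2.4);
2. the extension of the threshold curve of [3] to such a hypersurface, for every $\nu>0$ (Theorem 2.5);
3. a unique critical amplitude for data of arbitrary size and without symmetry, when $\nu$ is large (Theorem 2.6).

We do not give a closed formula for the threshold, and we do not describe the entire boundary of the set of global data.

Earlier sharp thresholds rely on a reduction to ordinary differential equations. This is so in one dimension [3, 6, 12], under radial symmetry [4, 7, 21, 22, 23], and for restricted models, which discard the nonlocal part of the force [15, 16]. Without symmetry, damping is known to give global solutions for small data [8], and for classes of large data when the friction is strong and a pressure is present [9, 17, 20]. Those conditions are sufficient only.

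The work closest to our planar result is that of Rampf and Frisch [24]. They computed the first shell crossing of nearly planar self-gravitating flows to first order in the perturbation. To our knowledge, no exact threshold was known for (1.1) in dimension $d\geq 2$ without symmetry.

Our proof borrows frequency-dependent energies from the theory of weakly hyperbolic equations [10], and a crude form of paralinearization from [5].

Section 2 states the results. Section 3 estimates the electric force on nearly degenerate maps, and Section 4 contains the main a priori estimate. Theorems 2.4 and 2.6 are proved in Sections 5 and 6. Section 7 treats planar flows. The stability of the equilibrium is proved in the Appendix.

## 2. Preliminaries and main results

Replacing $(t,\rho,u)$ by $(\nu t,\rho/c,u/\nu)$ turns (1.1) into

$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad u_t+u\cdot\nabla u+u=\kappa E,\qquad E=\nabla\Delta^{-1}(\rho-1)=K*\rho, \tag{2.1}
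$$

where $\kappa=kc/\nu^2$. Near the origin, $K$ differs by a smooth field from $K_0(x)=x/(|S^{d-1}||x|^d)$.

We write $\|\cdot\|_n$ for the $C^n$ norm and $|x-y|$ for the distance on the torus. All maps $Y$ of the torus are homotopic to the identity, and $\|Y\|_n$ means $\|Y-\mathrm{id}\|_n$. We put $J_Y=\det\nabla Y$. Primes on functions denote time derivatives. In estimates, $c$ and $C$ denote positive constants.

We label particles by mass. Following Moser [19], let $X_0$ be the time-one map of the field $-\nabla\Delta^{-1}(\rho_0-1)/(1-\sigma+\sigma\rho_0)$, $0\le\sigma\le1$. It carries Lebesgue measure to $\rho_0\,dx$. The map $D\mapsto(X_0,u_0\circ X_0)$ is smooth, with a finite loss of derivatives. With these initial values, the flow $X(t,a)$ satisfies

$$
X''+X'=\kappa\mathcal F[X],\qquad \mathcal F[X](a)=\int_{\mathbb T^d}K\big(X(a)-X(a')\big)\,da', \tag{2.2}
$$

and $\rho\circ X=1/J$, where $J=J_X$. We write $\mathcal L[X]=D\mathcal F[X]$. The Poisson equation gives the analogue of (1.2):

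$$
\operatorname{cof}\nabla X:\nabla(X''+X')=\kappa(1-J). \tag{2.3}
$$

The local theory is classical; see [11], [18, Chapter 4] and [2].

**Proposition 2.1.** *For $n\ge1$ and $0<\alpha<1$, the map $\mathcal F$ is smooth from the $C^{n,\alpha}$ diffeomorphisms to $C^{n,\alpha}$. Both $\mathcal F$ and $D\mathcal F$ are bounded on sets where the $C^{n,\alpha}$ norm and $1/J$ are bounded. Smooth data give a unique maximal smooth solution of (2.2) on an interval $[0,T(D))$, depending smoothly on the data. It continues as long as $(X,X')$ is bounded in $C^{1,\alpha}$ and $J$ is bounded away from zero.*

Indeed, $\mathcal F[X]$ solves an elliptic div–curl system whose coefficients are polynomial in $\nabla X$, so Schauder theory applies. The lifespan is independent of $n$ because (2.2) commutes with translations of $a$.

We say that a solution *relaxes* if $\|\rho-1\|_{H^d}+\|u\|_{H^{d+1}}\to0$ as $t\to\infty$.

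**Lemma 2.2.** *For each $\kappa_1$ there is $\varepsilon_1>0$ such that, if $\kappa\le\kappa_1$ and*
$$\|\rho_0-1\|_{H^d}+\kappa^{-1/2}\|\nabla u_0\|_{H^d}<\varepsilon_1,$$
*then the solution is global and relaxes exponentially.*

The next definition is the counterpart of the grazing orbit of (1.2).

**Definition 2.3.** A datum $D_*$ is *regular critical* if its flow extends to a smooth map $X_*$ on $[0,\infty)\times\mathbb T^d$, with Jacobian $J_*$, and there is $t_*>0$ such that:

- **(C1)** For $t\ne t_*$, $X_*(t)$ is a diffeomorphism and (2.2) holds. The corresponding solution relaxes.
- **(C2)** $X_*(t_*)$ is injective, the set $\mathcal Z=\{a:J_*(t_*,a)=0\}$ is nonempty, and $J_*\ge c(t-t_*)^2$ for $t$ near $t_*$.
- **(C3)** At each point of $\{t_*\}\times\mathcal Z$ we have $\nabla_a^2J_*(\xi,\xi)>0$ for all $0\neq\xi\in\ker\nabla X_*$.

By (2.3), $\operatorname{cof}\nabla X_*\neq0$ on $\{t_*\}\times\mathcal Z$, so the kernel in (C3) is a line. The set $\mathcal Z$ may be a point, a hypersurface, or anything in between.

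For a smooth variation $f$ of the data, let $W_f$ be the corresponding solution of (2.2) linearized about $X_*$ on $[0,t_*)$. We will show that $W_f$ extends to $t=t_*$, and we put
$$\dot J_f=\operatorname{cof}\nabla X_*(t_*):\nabla W_f(t_*).$$

**Theorem 2.4.** *Let $d\ge2$ and $\kappa>0$, and let $D_*$ be regular critical. There are an integer $n_*$, a $C^{n_*}$ ball $\mathcal U$ of smooth data about $D_*$, a smooth direction $f_\sharp$ with $\dot J_{f_\sharp}>0$ on $\mathcal Z$, and a Lipschitz function $\Theta:\mathcal U\to\mathbb R$ with*
$$\Theta(D_*)=0,\qquad \Theta(D+\sigma f_\sharp)=\Theta(D)+\sigma,$$
*such that the following hold for $D\in\mathcal U$.*

1. *If $\Theta(D)>0$, the solution is global and relaxes, and*
$$\frac{c}{\Theta(D)}\le\sup_{t,x}\rho\le \frac{C}{\Theta(D)}.$$
2. *If $\Theta(D)\le0$, then $T(D)<\infty$ and $\max_x\rho\to\infty$ as $t\uparrow T(D)$, while $X$ and $X'$ stay bounded in every $C^n$.*
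3. *As $\|f\|_{n_*}\to0$,*
$$\Theta(D_*+f)=\min_{\mathcal Z}\big(\dot J_f/\dot J_{f_\sharp}\big)+o(\|f\|_{n_*}).$$

Thus the threshold $\{\Theta=0\}$ is a Lipschitz graph over any closed hyperplane transverse to $f_\sharp$. The next two theorems are stated in the variables of (1.1).

**Theorem 2.5.** *Let $k,c,\nu>0$ and $D_*=(\rho_0(x_1),v_0(x_1)e_1)$. Let $s(t,x_1)$ solve (1.2) with $s(0)=1/\rho_0$ and $s'(0)=\partial_1v_0/\rho_0$. Suppose that $s\ge0$ on $[0,\infty)\times\mathbb T$ and has exactly one zero, at which its Hessian is positive definite.*

*Then $D_*$ is regular critical in every dimension $d\ge2$, so Theorem 2.4 applies to arbitrary perturbations of $D_*$. Such data exist for all $k,c,\nu>0$.*

The hypothesis means that the data lie in the subcritical region of [3] except at one point, where they have a simple tangency with the threshold curve.

**Theorem 2.6.** *Let $d\ge2$ and $k,c>0$. Let $\rho_0>0$ be smooth with mean $c$, and let $v_0$ be a smooth vector field. Put $p(\sigma,x)=\det(I+\sigma\nabla v_0(x))$. Suppose that, for some $\sigma_0>0$, $p$ is positive on $[0,\sigma_0]\times\mathbb T^d$ except at one point $(\sigma_0,x_*)$, where*
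$$p=0,\qquad \partial_\sigma p<0,\qquad \nabla_x^2p>0. \tag{2.4}$$
*Then for every sufficiently large $\nu$ there is $\sigma_*(\nu)>0$ with the following property. The solution of (1.1) with data $(\rho_0,\sigma\nu v_0)$, $\sigma\geq 0$,*

1. *is global and relaxes if $\sigma<\sigma_*(\nu)$;*
2. *has finite time density blowup if $\sigma\ge\sigma_*(\nu)$.*

*Moreover, $\sigma_*(\nu)\to\sigma_0$ as $\nu\to\infty$.*

Condition (2.4) is the usual nondegeneracy condition for shock formation: the free flow of $v_0$ first focuses at one nondegenerate point. It imposes no smallness or symmetry, and vorticity is allowed.

Here is the main difficulty. Near the threshold, $J$ nearly vanishes and then recovers. The operator $\mathcal L$ has size $1/J$, so direct energy estimates degenerate. However, a wave of frequency $\lambda$ cannot resolve a very thin layer, and on such a wave $\mathcal L$ has size at most about $\lambda^{2/3}$. Since $J\gtrsim\tau^2$, where $\tau$ is the time to the near collapse, the wave is amplified by at most
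$$\exp\Big(C\int\min\{|\tau|^{-1},\lambda^{1/3}\}\,d\tau\Big)\le\lambda^{C'}.$$
This is a finite loss of derivatives, independent of $\min J$. Sections 3 and 4 make this argument rigorous.

## 3. The electric force on nearly degenerate maps

Throughout Sections 3 and 4, $\mathcal K$ is a compact path of smooth maps. All of them are diffeomorphisms except one, $Y_*$. We assume that $Y_*$ is injective and $J_{Y_*}\ge0$. At each zero of $J_{Y_*}$ we assume that $\ker\nabla Y_*$ is a line on which $\nabla^2J_{Y_*}$ is positive.

A smooth diffeomorphism $Y$ is called *$M$-admissible* if
$$
\|Y\|_3\le M,\qquad |\operatorname{cof}\nabla Y|\ge 1/M,\qquad |a-a'|^3\le M|Y(a)-Y(a')|. \tag{3.1}
$$

Define
$$\zeta=(\operatorname{cof}\nabla Y_*)\nabla J_{Y_*}.$$
At a zero of $J_{Y_*}$ we have $\nabla J_{Y_*}=0$ and $\operatorname{cof}\nabla Y_*=\mathbf n\otimes\xi$, where $\xi$ spans the kernel. Hence, at these points,
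$$
\zeta=0,\qquad \operatorname{cof}\nabla Y_*:\nabla\zeta=|\mathbf n|^2\,\nabla^2J_{Y_*}(\xi,\xi)>0. \tag{3.2}
$$

**Lemma 3.1.** *There are $\eta_0,\eta_1,M_0,A_0>0$ with the following properties.*

1. *A smooth map $Y$ with $J_Y>0$, within $2\eta_0$ of $\mathcal K$ in $C^3$, is $M_0$-admissible.*
2. *Suppose that such a $Y$ is within $\eta_0$ of $\mathcal K$, that $\vartheta\ge A_0\|W\|_1$, and that $\vartheta+\|W\|_3\le\eta_1$. Then $Y+\sigma(W+\vartheta\zeta)$ is $M_0$-admissible for $0\le\sigma\le1$.*

*Proof.* (1) The map $Y$ is a local diffeomorphism of degree one, hence a diffeomorphism. Only the last inequality in (3.1) needs proof. We claim that, for small $\eta_0$,
$$
|a-a'|\le C_1\big(J_Y(a)^{1/2}+J_Y(a')^{1/2}+|Y(a)-Y(a')|\big). \tag{3.3}
$$
Otherwise there are $Y_n,a_n,a_n'$ violating (3.3) with $C_1=n$, and with $Y_n$ converging in $C^3$ to a point of $\mathcal K$. The limit must be $Y_*$. By injectivity, $a_n$ and $a_n'$ have a common limit, which is a zero of $J_{Y_*}$.

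Any limit $\xi$ of $(a_n-a'_n)/|a_n-a'_n|$ lies in $\ker\nabla Y_*$. Since $J_{Y_n}>0$ at the midpoint,
$$
o(|a_n-a_n'|^2)=J_{Y_n}(a_n)+J_{Y_n}(a_n')\ge\tfrac14|a_n-a_n'|^2\big(\nabla^2J_{Y_*}(\xi,\xi)+o(1)\big).
$$
This is a contradiction, and (3.3) follows.

Now let $\varrho=|a-a'|$. We may assume $|Y(a)-Y(a')|\le\varrho/(4C_1)$. Pull the segment $[Y(a),Y(a')]$ back to a curve from $a$ to $a'$. By (3.3), the points of this curve where $J_Y^{1/2}\le\varrho/(8C_1)$ form a set of diameter at most $\varrho/2$. So the curve has length at least $\varrho/2$ outside that set. There $|dY|\ge cJ_Y|da|\ge c\varrho^2|da|$, which gives $|Y(a)-Y(a')|\ge c\varrho^3$.

(2) Where $J_Y$ is below a fixed small constant, (3.2) gives $\operatorname{cof}\nabla Y:\nabla\zeta\ge c$. At such points the new Jacobian is at least $J_Y+\sigma(c\vartheta-C\|W\|_1-C\vartheta^2)>0$. Elsewhere it is positive because $\eta_1$ is small. Now apply (1). ∎

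For $0<r\le1$, put $\|W\|_{n,r}=\max_{|\alpha|\le n}r^{|\alpha|}\|\partial^\alpha W\|_0$. The next lemma requires no lower bound on $J_Y$.

**Lemma 3.2.** *Let $Y$ be $M$-admissible. Then*
$$
\big|\{a:|Y(a)-x|\le\varrho\}\big|\le C\varrho^{\,d-2/3}\qquad\text{for all }x,\varrho, \tag{3.4}
$$
*and $\|\mathcal F[Y]\|_0\le C$. If $m=j+|\alpha|\ge1$, then*
$$
\big|\partial^\alpha D^j\mathcal F[Y](W_1,\dots,W_j)\big|\le C\,r^{1/3-m}\prod_i\|W_i\|_{m+1,r}, \tag{3.5}
$$
*where $C$ depends only on $M$, $m$ and $\|\nabla Y\|_{m,r}$.*

*Proof.* Fix $a_0$ and put $x_0=Y(a_0)$. Choose orthonormal coordinates in the source and the target so that $\nabla Y(a_0)$ is diagonal, with its smallest entry first. By (3.1), the other entries are at least $c$.

Write $Y=(Y_1,\bar Y)$. Then $(a_1,\bar Y(a))$ are coordinates on a ball of fixed radius about $a_0$. For small $\varrho$, the labels with $|Y(a)-x_0|\le\varrho$ lie in this ball, by (3.1). They occupy a box with one side $O(\varrho^{1/3})$ and $d-1$ sides $O(\varrho)$. This proves (3.4), and a dyadic sum bounds $\mathcal F[Y]$.

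For (3.5) we may assume that $r$ is small, depending on $M$, and that $\|W_i\|_{m+1,r}\le1$. The map $Y_z=Y+r\sum z_iW_i$ is $2M$-admissible for $z$ in some neighborhood of $0$. We must bound the derivatives of order $m$ of $\mathcal F[Y_z](a_0+r\hat a)$ in $(z,\hat a)$, at the origin, by $Cr^{1/3}$.

Let $\psi(a')=\chi((Y(a')-x_0)/r)$, where $\chi=1$ on the unit ball and $\chi=0$ outside the ball of radius $2$. By (3.4), the charge $1-\psi$ contributes at most
$$
C\sum_{i=1}^m r^i\int_{|Y(a')-x_0|\ge r}|Y(a')-x_0|^{1-d-i}\,da'\le Cr^{1/3}.
$$
The smooth kernel $K-K_0$ contributes less.

It remains to treat $K_0$ and the charge $\psi$, which we regard as a stack of charged sheets. Use the coordinates $s=(a_1'-a_{0,1})/r$ and $y=(\bar Y_z(a')-\bar x_0)/r$. Then
$$
(Y_z(a')-x_0)/r=(f(z,s,y),y),\qquad \psi\,da'=r^d\varpi(z,s,y)\,ds\,dy.
$$
By the inverse function theorem, the derivatives of $f$ of orders $1,\dots,m+1$ are bounded, and so are those of $\varpi$ of orders $0,\dots,m$. The function $\varpi$ is supported in $|y|\le3$, $|s|\le Cr^{-2/3}$.

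The coordinates $(s,y)$ of the point $a_0+r\hat a$ also have bounded derivatives in $(z,\hat a)$. The force at that point is
$$
r\int_{|h|\le Cr^{-2/3}}G(z,s+h,y,\delta_h)\,dh,\qquad \delta_h=f(z,s,y)-f(z,s+h,y), \tag{3.6}
$$
where
$$
G(z,s,y,\delta)=\int_{\mathbb R^{d-1}}K_0\big(\delta+f(z,s,y)-f(z,s,y-w),\,w\big)\,\varpi(z,s,y-w)\,dw
$$
is the field of one sheet at height $\delta$ above it.

The argument of $K_0$ has size comparable to $|\delta|+|w|$. A derivative in $(z,s,y)$ that falls on $K_0$ produces a factor $O(|w|)$. So every such derivative of $G$, of order at most $m$, is $O(1+\log_+(1/|\delta|))$.

Off the sheet, the field is free of divergence and curl. In the variables $(\delta,y)$ this reads
$$
(1+|\nabla_yf|^2)\,\partial_\delta G_1=\nabla_yf\cdot\nabla_yG_1-\operatorname{div}_y\bar G,\qquad \partial_\delta\bar G=\nabla_yG_1-\nabla_yf\,\partial_\delta G_1 .
$$
These identities trade $\delta$-derivatives for $y$-derivatives. Hence the logarithmic bound holds for all derivatives of $G$ of order at most $m$.

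Finally, (3.1) gives $|\delta_h|\ge c\,(r^{2/3}|h|)^3$. We may therefore differentiate (3.6) under the integral sign, and the result is $O(r\cdot r^{-2/3})$. ∎

Taking $r=1$ gives, for $j\le2$,
$$
\|D^j\mathcal F[Y](W_1,\dots,W_j)\|_n\le C(M,n,\|Y\|_{n+4})\prod_i\|W_i\|_{n+3}. \tag{3.7}
$$
Let $E_Y$ be the electric field generated by $Y$. Since $(\nabla E_Y)\circ Y=\nabla\mathcal F[Y]\,(\nabla Y)^{-1}$, we also have
$$
|(\nabla E_Y)\circ Y|\le C(M)/J_Y. \tag{3.8}
$$

**Corollary 3.3.** *Let $Y_1,Y_2$ have positive Jacobians and lie within $\eta_0$ of $\mathcal K$ in $C^3$. Let $W=Y_2-Y_1$ be small in $C^3$. Then, with $C$ depending on $\|Y_i\|_{n+4}$,*
$$
\|(\mathcal L[Y_2]-\mathcal L[Y_1])U\|_n\le C\|W\|_{n+3}\|U\|_{n+3},
$$
$$
\|\mathcal F[Y_2]-\mathcal F[Y_1]-\mathcal L[Y_1]W\|_n\le C\|W\|_{n+3}^2 .
$$

*Proof.* Put $\vartheta=A_0\|W\|_1$ and $Y_3=Y_2+\vartheta\zeta$. By Lemma 3.1, the segments $[Y_1,Y_3]$ and $[Y_2,Y_3]$ consist of admissible maps. Integrating (3.7) along them gives the first bound. Taylor's formula on the same segments gives
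$$\mathcal F[Y_2]-\mathcal F[Y_1]=\mathcal L[Y_1](W+\vartheta\zeta)-\mathcal L[Y_2]\vartheta\zeta+O(\|W\|^2_{n+3}).$$
Together with the first bound, this gives the second. ∎

## 4. Uniform estimates through a near collapse

Let $P_\lambda$, $\lambda=1,2,4,\dots$, be the Littlewood–Paley projections in $a$, and put $S_\mu=\sum_{\lambda\le\mu}P_\lambda$.

**Definition 4.1.** Let $M\ge M_0$ and $I=[t_0,T]$, with $\kappa\le M$ and $\kappa|I|\le M$. Let $X(t)$, $t\in I$, be a smooth family of maps with $J>0$, within $\eta_0$ of $\mathcal K$ in $C^3$.

We call $X$ *$M$-controlled* if there are nonnegative Lipschitz functions $h\le MJ$ and $\Phi_\lambda$ on $I\times\mathbb T^d$ such that, with
$$
H_\lambda=h+\lambda^{-4/5},\qquad \omega_\lambda=\min\{\kappa/H_\lambda,\ (\kappa/H_\lambda)^{1/2}\},
$$
the following hold:

- **(a)** $\partial_t\Phi_\lambda\ge\omega_\lambda+|\partial_tH_\lambda|/H_\lambda$.
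- **(b)** $\Phi_1\le M$ and $|\Phi_{2\lambda}-\Phi_\lambda|\le M$.
- **(c)** At each time,
$$|\Phi_\lambda(a)-\Phi_\lambda(a')|+\Big|\log\frac{H_\lambda(a)}{H_\lambda(a')}\Big|\le M\log\big(1+\lambda^{2/5}|X(a)-X(a')|\big).$$

Given an integer $N$, we put $\delta=1/(100N)$ and $n_1=100N(N+d+2)+2$. For each $\lambda$, let $\mu$ be the largest dyadic number not exceeding $\lambda^{1-\delta}$, and put $r=1/\mu$. Since $\lambda r\ge\lambda^\delta$,
$$
\|P_\lambda g\|_0\le C\lambda^{-N-1-d}\|g\|_{n_1-2,r}\qquad(\lambda\ge2). \tag{4.1}
$$

**Lemma 4.2.** *There is an integer $L=L(M,d)$ with the following property. Let $X$ be $M$-controlled and $N\ge L+4$. Let $Z$ be a smooth solution of*
$$Z''+Z'=\kappa G,\qquad Z(t_0)=Z'(t_0)=0.$$
*Suppose that for each $t\in I$ and each $\lambda\ge\Lambda$ there is an $M$-admissible map $Y$ such that*
$$
\|Y-X(t)\|_1\le\lambda^{-1},\qquad \|\nabla Y\|_{n_1,r}\le M_1,\qquad \|P_\lambda(G-\mathcal L[Y]Z)(t)\|_0\le\Gamma\lambda^{-N-1}.
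$$
*Then*
$$\sup_I\|Z\|_{N-L-1}\le C(M,M_1,N,\Lambda)\big(\Gamma+\sup_I\|Z\|_0\big).$$

*Proof.* **Step 1: weights.** Let $\gamma$ be a constant depending only on $M$ and $d$, to be fixed in Step 5. Put $w_\lambda=e^{-\gamma\Phi_\lambda}$, and let $L\ge2\gamma M$ be an integer. By (b) and (c),
$$
c\lambda^{-L}\le w_\lambda\le1,\qquad \frac{w_\lambda}{w_{\lambda'}}\le\max\Big\{\frac\lambda{\lambda'},\frac{\lambda'}\lambda\Big\}^L,\qquad \frac{w_\lambda(a)}{w_\lambda(a')}\le C(1+\lambda|a-a'|)^L .
$$
The last bound shows that Bernstein's inequalities at frequency $\lambda$ hold with the weight $w_\lambda$. Define
$$
A=\sup_{\lambda,t,a}\lambda^Nw_\lambda|P_\lambda Z|<\infty,\qquad \Gamma_1=\Gamma+\sup_I\|Z\|_0 .
$$
It suffices to prove $A\le C\Gamma_1$.

Fix a large $\lambda$, and drop it from $w,H,\omega,\Phi$. Put $Z_\lambda=P_\lambda Z$ and $Z^+=Z-S_\mu Z$, so that $P_\lambda Z^+=Z_\lambda$. Summing over the frequencies above $\mu$ gives, for $|\alpha|\le2$,
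$$
r^{|\alpha|}|\partial^\alpha Z^+|\le \frac{CA\mu^{-N}}{w_\mu}\le C\,\Xi,\qquad \Xi:=\frac{A\lambda^{-N+1/50}}{w}. \tag{4.2}
$$
Here we used $(\lambda/\mu)^{N+L}\le C\lambda^{2N\delta}$.

Fix $t$, and put $R=\lambda^{-1/2}$ and
$$U(a)=\{a':|Y(a')-Y(a)|\le C_1R\},$$
where $C_1=C_1(M)$ is large. By (c), the functions $w,H,\omega,\Xi$ vary on $U(a)$ by a factor that tends to $1$ as $\lambda\to\infty$.

Call $a$ *inner* if $H(a)\le2\lambda^{-4/5}$, and *outer* otherwise. If $a$ is outer, then $h\ge H(a)/4$ on $U(a)$. Since $J_Y\ge h/M-C/\lambda$, we get
$$
1/J_Y\le C(M)\,\beta\quad\text{on }U(a),\qquad \beta:=1/H(a)\le\lambda^{4/5}. \tag{4.3}
$$

**Step 2: localization.** Let $\chi_R$ be a radial mollifier supported in the ball of radius $R$. Put $K^R=\chi_R*K$ and $K_R=K-K^R$. By the mean value property, $K_R$ is supported in $|x|\le R$, and $|\nabla^iK_R|\le C|x|^{1-d-i}$.

Write $\rho_Y=(1/J_Y)\circ Y^{-1}$ and $\widetilde W=W\circ Y^{-1}$. Then $\mathcal L[Y]=\mathcal M-\mathcal S$, where
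$$
\mathcal SW(a)=\int\nabla K^R(Y(a)-Y(a'))\,W(a')\,da',
$$
$$
\mathcal MW=\big((\nabla E_Y)\widetilde W-\nabla K_R*(\rho_Y\widetilde W)\big)\circ Y. \tag{4.4}
$$
Equivalently, with $\Pi=(\chi_R*\nabla E_Y)\circ Y$,
$$
\mathcal MW(a)=\Pi(a)W(a)+\int\nabla K_R(Y(a)-Y(a'))\big(W(a)-W(a')\big)\,da'. \tag{4.5}
$$

By (3.5), and by direct differentiation for $\mathcal S$, both $\mathcal L[Y]S_\mu Z$ and $\mathcal SZ^+$ have $\|\cdot\|_{n_1-2,r}$ norm at most $C\lambda^d\|Z\|_0$. So (4.1) gives
$$
P_\lambda G=P_\lambda\mathcal MZ^++O(\Gamma_1\lambda^{-N-1}). \tag{4.6}
$$

**Step 3: inner points.** The value $\mathcal MW(a)$ involves only labels with $|Y(a')-Y(a)|\le R$. To compute $\mathcal MZ^+(a)$, we may thus multiply $Z^+$ by a cutoff function of $Y$ at scale $R\geq r$. The product $W$ satisfies $\|W\|_{2,r}\le C\Xi(a)$.

Now (3.5) gives $|\mathcal L[Y]W|\le Cr^{-2/3}\Xi(a)$, and (3.4) gives $|\mathcal SW|\le CR^{-2/3}\Xi(a)$. Therefore $|\mathcal MZ^+|\le C\lambda^{2/3}\Xi$ everywhere. The same bound follows for $P_\lambda\mathcal MZ^+$. At inner points this implies
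$$
|P_\lambda\mathcal MZ^+|\le C\lambda^{-2/15}\,\Xi/H. \tag{4.7}
$$

**Step 4: outer points.** Let $a$ be outer, and let $\varphi_\lambda$ be the kernel of $P_\lambda$. Then
$$
(P_\lambda\mathcal MZ^+-\mathcal MZ_\lambda)(a)=\int\varphi_\lambda(y)\Big[(\mathcal MZ^+)(a-y)-\mathcal M\big(Z^+(\cdot-y)\big)(a)\Big]dy .
$$
By the argument of Step 3, the bracket is at most $C\lambda^{2/3}\sup\Xi\le C\lambda^{L+1}\Xi(a)$. Since $\varphi_\lambda$ decays rapidly, the region $|y|>R$ contributes $O(\lambda^{-1}\Xi(a))$.

Let $|y|\le R$, and use (4.5). By (3.8) and (4.3), $|\nabla\Pi|\le C\beta/R$ on the segment $[a-y,a]$. So the first term of (4.5) contributes at most $C|y|\beta R^{-1}\Xi(a)$ to the bracket.

The second term contributes
$$
\int_0^1\frac{d}{d\sigma}\int\nabla K_R\big(Y(a-\sigma y)-Y(a'-\sigma y)\big)\big(Z^+(a-y)-Z^+(a'-y)\big)\,da'\,d\sigma .
$$
Let $x$ denote the argument of $\nabla K_R$. By (4.3), the segment between the two image points pulls back to a curve of length at most $C\beta|x|$. This curve and its translate by $-(1-\sigma)y$ lie in $U(a)$. Consequently:

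- the $\sigma$-derivative of $x$ is $O(\beta|x||y|)$;
- the difference of $Z^+$ is $O(\min\{1,\beta|x|/r\}\,\Xi(a))$, by (4.2);
- $da'\le C\beta\,dx$.

The contribution is therefore at most
$$
C|y|\beta^2\,\Xi(a)\int_{|x|\le R}\frac{\min\{1,\beta|x|/r\}}{|x|^d}\,dx\le C|y|\beta^2\,\Xi(a)\log\lambda .
$$
We have $\int|y||\varphi_\lambda|\,dy\le C/\lambda$ and $\beta\le\lambda^{4/5}$. Thus the commutator is $O(\lambda^{-1/5}\log\lambda\cdot\Xi/H)$.

Combining this with (4.6) and (4.7), and using $H\le C$, we obtain
$$
P_\lambda G=\mathbf 1_{\rm outer}\,\mathcal MZ_\lambda+G_1,\qquad wH|G_1|\le C\lambda^{-N}\big(A\lambda^{-2/25}+\Gamma_1\lambda^{-1}\big). \tag{4.8}
$$

**Step 5: the energy estimate.** Put $p=25d$. Convolution with $\nabla K_R=\nabla K-\chi_R*\nabla K$ is bounded on $L^p$, uniformly in $R$, by the Calderón–Zygmund theorem.

Cover the torus by balls of radius $R$ whose doubles have bounded overlap. On each ball that contains the image of an outer point, use (4.4), (3.8), (4.3) and $da=\rho_Y\,dx$. The weights are almost constant there, so summing over the balls gives
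$$
\int_{\rm outer}\omega\,\big(wH|\mathcal MZ_\lambda|\big)^p\,da\le C_0^p\int\omega\,(w|Z_\lambda|)^p\,da. \tag{4.9}
$$
For large $\lambda$, the constant $C_0$ depends only on $M$ and $d$. In particular it is independent of $\gamma$ and $N$. We now fix $\gamma=C_0+2$.

Put $q=\max\{1,(\kappa/H)^{1/2}\}$. Then
$$q-1\le\omega,\qquad \kappa/q=\omega H,\qquad |q'|/q\le|H'|/H.$$
Since $|Z_\lambda'|'\le-|Z_\lambda'|+\kappa|P_\lambda G|$, condition (a) gives
$$
\big(|Z_\lambda|+|Z_\lambda'|/q\big)'\le\Phi'\,\big(|Z_\lambda|+|Z_\lambda'|/q\big)+\omega H|P_\lambda G| .
$$
Hence $\mathcal E=w(|Z_\lambda|+|Z_\lambda'|/q)$ satisfies
$$\mathcal E'\le-(\gamma-1)\omega\mathcal E+\omega\,wH|P_\lambda G|.$$
Multiply by $\mathcal E^{p-1}$ and integrate. By Hölder's inequality, (4.9) and Young's inequality,
$$
\frac1p\frac d{dt}\int\mathcal E^p\le-\int\omega\mathcal E^p+\int\omega\mathcal E^{p-1}wH|G_1|\le\frac1p\int\omega\,(wH|G_1|)^p .
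$$

We have $\mathcal E(t_0)=0$, and $\int_I\omega\,dt\le C\log\lambda$ by (a) and (b). Bernstein's inequality costs a factor $\lambda^{d/p}=\lambda^{1/25}$. So (4.8) yields
$$
\lambda^Nw|Z_\lambda|\le C\lambda^{1/25}\big(A\lambda^{-2/25}+\Gamma_1\lambda^{-1}\big)\log\lambda\le \tfrac12A+C\Gamma_1
$$
for all $\lambda$ above a threshold that depends only on $M,M_1,N,\Lambda$. The lower frequencies contribute at most $C\sup_I\|Z\|_0$ to $A$. Thus $A\le C\Gamma_1$. ∎

Put $n_0=L+d+12$. For a function $W$ of time, write
$$[\![W]\!]_n=\sup_I\big(\|W\|_n+\|W'\|_n\big),\qquad W^f(t)=W(t_0)+(1-e^{t_0-t})W'(t_0).$$
Thus $W^f$ is the motion without force.

**Proposition 4.3.** *Let $X$ be an $M$-controlled solution of (2.2). For every $n$, $\sup_I\|X\|_n$ is bounded in terms of $M$, $n$, $\sup_I\|X\|_{n_0}$ and finitely many of the norms $\sup_I\|X^f\|_m$.*

*Proof.* Suppose that $X$ is bounded in $C^n$ for some $n\ge n_0$. We apply Lemma 4.2 with $Z=X-X^f$, $G=\mathcal F[X]$, $N=2n-8$, and
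$$
Y=X-Z^++\vartheta\zeta=X^f+S_\mu Z+\vartheta\zeta,\qquad \vartheta=A_0\|Z^+\|_1 .
$$
We have $\|Y-X\|_3\le C\mu^{3-n}$, and $\|\nabla Y\|_{n_1,r}\le C$. For large $\lambda$, Lemma 3.1 shows that the segment $[X,Y]$ is admissible. Taylor's formula and (3.7) give
$$
G-\mathcal L[Y]Z=\mathcal F[Y]-\mathcal L[Y](S_\mu Z+\vartheta\zeta)+O(\mu^{6-2n}).
$$
The remainder is $O(\lambda^{-N-1})$, because $(N+2)(1-\delta)\ge N+1$. The other terms are $O(\lambda^{-N-1})$ after applying $P_\lambda$, by (3.5) and (4.1).

Hence $X$ is bounded in $C^{2n-9-L}$. Since $2n-9-L>n$, we can iterate. ∎

**Proposition 4.4.** *Let $X$ be $M$-controlled, and let $W''+W'=\kappa(\mathcal L[X]W+g)$. For $n\ge1$,*
$$
[\![W]\!]_n\le C\Big(\|W(t_0)\|_{n+L+8}+\|W'(t_0)\|_{n+L+8}+\sup_I\|g\|_{n+L+8}\Big),
$$
*where $C$ depends on $M$, $n$ and finitely many of the norms $\sup_I\|X\|_m$.*

*Proof.* Let $B$ be the quantity in parentheses. Apply Lemma 4.2 on $[t_0,t]$ with $Z=W-W^f$, $Y=X$ and $N=n+L+4$. Here $G-\mathcal L[X]Z=\mathcal L[X]W^f+g$, so we may take $\Gamma=CB$ by (3.7). This gives
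$$\sup_{[t_0,t]}\|Z\|_{n+3}\le C\big(B+\sup_{[t_0,t]}\|Z\|_0\big).$$
On the other hand, the equation gives
$$\|Z(t)\|_0\le C\kappa\int_{t_0}^t\big(B+\|Z\|_3\big).$$
Since $\kappa|I|\le M$, Gronwall's inequality bounds $\|Z\|_{n+3}$ by $CB$. The equation and (3.7) then bound $\|W'\|_n$. ∎

## 5. Proof of Theorem 2.4: the threshold hypersurface

Choose $T_1>t_*+1$ such that the solution given by $X_*$ satisfies the hypothesis of Lemma 2.2 at time $T_1$. We take $\mathcal K=\{X_*(t):0\le t\le T_1\}$. The integer $n_*$ is taken large enough for the finitely many applications of Propositions 4.3 and 4.4 below. We write $\|\cdot\|_*=\|\cdot\|_{n_*}$.

### 5.1. Nearby flows are controlled

**Lemma 5.1.** *There are $\eta$ and $M$ such that every solution $X$ on $[0,T]\subset[0,T_1]$ with $J>0$ and $[\![X-X_*]\!]_7\le\eta$ is $M$-controlled.*

*Proof.* By Corollary 3.3 and (3.7), $\|X''-X_*''\|_1\le C\eta$. Hence $J-J_*=O(\eta)$ in $C^2([0,T]\times\mathbb T^d)$.

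Fix $\epsilon=\frac12(1+\sup|X_*'|)^{-1}$, where the supremum is over $[0,T_1]\times\mathbb T^d$. We claim that, for small $\eta$ and all points $P=(t,a)$ and $Q=(s,a')$,
$$
|t-s|\le C_2\big(J(P)^{1/2}+J(Q)^{1/2}\big)+\epsilon|X(P)-X(Q)|. \tag{5.1}
$$

Otherwise there are sequences violating (5.1) with $\eta\to0$ and $C_2\to\infty$. The limits of $P$ and $Q$ lie in $\{t_*\}\times\mathcal Z$. They have the same image under $X_*$, so they coincide.

Let $(\xi_0,\xi)$ be a limit of $(P-Q)/|P-Q|$. The midpoint argument of Lemma 3.1 shows that the space-time Hessian of $J_*$ is nonpositive on $(\xi_0,\xi)$. By (C2), this Hessian is at least $2c\,\xi_0^2$, so $\xi_0=0$. The violation of (5.1) then forces $\nabla X_*\,\xi=0$. This contradicts (C3), and (5.1) follows.

Define
$$
\theta(x)=\inf_{Q=(s,a')}\big(s+C_2J(Q)^{1/2}+\epsilon|x-X(Q)|\big),\qquad \tau(t,a)=t-\theta(X(t,a)).
$$
The function $\theta$ is $\epsilon$-Lipschitz, so
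$$\tfrac12\le\partial_t\tau\le\tfrac32,\qquad |\tau(t,a)-\tau(t,a')|\le|X(t,a)-X(t,a')|.$$
By (5.1), $|\tau|\le C_2J^{1/2}$. In particular, $|\tau|\le C_3$ for a fixed $C_3$. Take
$$
h=\tau^2,\qquad \Phi_\lambda=C\int_{-C_3}^{\tau}(\sigma^2+\lambda^{-4/5})^{-1/2}\,d\sigma .
$$
Condition (a) holds for large $C$, since its right side is $O(H_\lambda^{-1/2})$. Conditions (b) and (c) follow from the elementary identities
$$\int_{\mathbb R}\Big|\frac1{\sqrt{\sigma^2+\varepsilon^2}}-\frac1{\sqrt{\sigma^2+\tilde\varepsilon^2}}\Big|\,d\sigma=2\Big|\log\frac\varepsilon{\tilde\varepsilon}\Big|,\qquad \int_{-l/2}^{l/2}\frac{d\sigma}{\sqrt{\sigma^2+\varepsilon^2}}=2\operatorname{arsinh}\frac l{2\varepsilon}.\qquad\blacksquare$$

This fixes $M$, and hence $L$ and $n_0$. The lemma applies in particular to $X_*$ on $[0,T]$, for every $T<t_*$.

### 5.2. Stability and comparison

Let $X_1$ and $X_2$ be flows on $[0,T]\subset[0,T_1]$, with data $D_1,D_2$ in the unit $C^{n_*}$ ball about $D_*$. We assume that $X_1$ has positive Jacobian, and that $X_2$ either has positive Jacobian or equals $X_*$.

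Suppose that $[\![X_i-X_*]\!]_{n_0}\le\eta'\le\eta$. By Proposition 4.3, both flows are bounded in as many derivatives as we need, independently of $\eta'$.

The difference $Z=X_2-X_1$ solves the equation of Proposition 4.4 along $X_1$. By Corollary 3.3, the source satisfies $\|g\|_n\le C\|Z\|_{n+3}^2$; at $t=t_*$ this holds by continuity. Interpolating with a higher norm gives $\|Z\|^2_{n_0+L+11}\le C\|Z\|_{n_0}^{3/2}$. Hence
$$[\![Z]\!]_{n_0}\le C\|D_2-D_1\|_*+C[\![Z]\!]_{n_0}^{3/2}.$$
For small $\eta'$, this implies
$$
[\![X_2-X_1]\!]_{n_0}\le C\|D_2-D_1\|_*. \tag{5.2}
$$

Take $X_2=X_*$ and argue by continuity in $T$. We find that, for $D$ near $D_*$, the bound $[\![X-X_*]\!]_{n_0}\le C\|D-D_*\|_*$ holds on all of $[0,T_1]\cap[0,T(D))$. Thus (5.2) holds for all nearby data, as long as both flows exist and $t\le T_1$.

Call $D$ *good* if $T(D)>T_1$. The good data form an open set, by Proposition 2.1. Their solutions are global and relax, by Lemma 2.2.

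If $D$ is not good, Proposition 4.3 and (3.7) bound $X$ and $X'$ in every $C^n$ up to $T(D)$. So $J$ has a uniform limit at $T(D)$, and by Proposition 2.1 this limit vanishes somewhere. It remains to decide which data are good.

By Proposition 4.4 along $X_*$, we have $[\![W_f]\!]_{2}\le C\|f\|_*$ on $[0,T]$, uniformly in $T<t_*$. Hence $\dot J_f$ is defined, and $\|\dot J_f\|_1\le C\|f\|_*$.

**Lemma 5.2.** *Let $f=D_2-D_1$ and $\Delta=\|D_1-D_*\|_*+\|D_2-D_*\|_*$. As long as both flows exist and $t\le T_1$,*
$$
J_2(t,a)-J_1(t,a)=\dot J_f(a)+O\big((\Delta+|t-t_*|)\|f\|_*\big). \tag{5.3}
$$
*One of the two flows may be $X_*$ on all of $[0,T_1]$.*

*Proof.* For $t<t_*$, the function $X_2-X_1-W_f$ solves the linearized equation along $X_*$, with source
$$\mathcal F[X_2]-\mathcal F[X_1]-\mathcal L[X_*](X_2-X_1).$$
By Corollary 3.3 and (5.2), this source is $O(\Delta\|f\|_*)$ in $C^{L+9}$. So are the initial values. Proposition 4.4 gives $X_2-X_1=W_f+O(\Delta\|f\|_*)$ in $C^1$ for $t\le t_*$.

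Both $X_2-X_1$ and $W_f$ have time derivative $O(\|f\|_*)$ in $C^1$. Therefore, at all times considered,
$$(X_2-X_1)(t)=W_f(t_*)+O\big((\Delta+|t-t_*|)\|f\|_*\big)\quad\text{in }C^1 .$$
Expanding the determinant gives (5.3). ∎

**Lemma 5.3.** *There is a smooth variation $f_\sharp$ with $\dot J_{f_\sharp}\ge1$ on $\mathcal Z$.*

*Proof.* For $T<t_*$, solve the linearized equation on $[0,t_*)$ with $W(T)=\zeta$ and $W'(T)=0$. Proposition 4.4 bounds $W'$ in $C^1$ on $[T,t_*)$, independently of $T$. So $W(t_*)=\zeta+O(t_*-T)$ in $C^1$. For $T$ near $t_*$, (3.2) gives $\operatorname{cof}\nabla X_*:\nabla W>0$ on $\{t_*\}\times\mathcal Z$.

The initial values of $W$ induce a variation $f$ of $(\rho_0,u_0)$. The fields $W_f$ and $W$ differ by an infinitesimal volume-preserving relabeling. That is, $W_f=W+\nabla X_*\,\xi$ with $\operatorname{div}\xi=0$. This changes the variation of the Jacobian by $\xi\cdot\nabla J_*$, which vanishes on $\{t_*\}\times\mathcal Z$. A multiple of $f$ has the required property. ∎

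### 5.3. Construction of the threshold

By (5.3), we can choose a neighborhood $\mathcal V$ of $\{t_*\}\times\mathcal Z$, a ball $\mathcal U_1$ about $D_*$, and $\epsilon_0,c_0>0$ with the following property. Suppose that $D_1,D_2\in\mathcal U_1$ and
$$
D_2-D_1=\sigma f_\sharp+f,\qquad \sigma>0,\qquad \|f\|_*\le\epsilon_0\sigma. \tag{5.4}
$$
Then, as long as both flows exist and $t\le T_1$,
$$
\sigma/2\le J_2-J_1\le C\sigma\ \text{ in }\mathcal V,\qquad J_1,J_2\ge c_0\ \text{ outside }\mathcal V. \tag{5.5}
$$
In particular, *if (5.4) holds and $D_1$ is good or equals $D_*$, then $D_2$ is good.*

Fix a small $\sigma_1>0$. Let $\mathcal U$ be the ball of radius $\epsilon_0\sigma_1/8$ about $D_*$. For $D\in\mathcal U$ and $|\sigma|\le\sigma_1$, comparison with $D_*$ shows the following:

- $D-\sigma f_\sharp$ is good if $\sigma<-\|D-D_*\|_*/\epsilon_0$;
- $D-\sigma f_\sharp$ is not good if $\sigma>\|D-D_*\|_*/\epsilon_0$, since $D_*$ is not good.

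The good values of $\sigma$ form a relatively open set, and every value below a good one is good. They therefore form an interval $[-\sigma_1,\Theta(D))$. This defines $\Theta$.

By construction, $D$ is good if and only if $\Theta(D)>0$. Also $\Theta(D_*)=0$ and $\Theta(D+\sigma f_\sharp)=\Theta(D)+\sigma$. Applying (5.4) to two such lines gives
$$|\Theta(D)-\Theta(\tilde D)|\le\|D-\tilde D\|_*/\epsilon_0.$$

Let $\Theta=\Theta(D)>0$. Compare $D$ with the good data $D-\sigma f_\sharp$, and let $\sigma\uparrow\Theta$. By (5.5), $J\ge\min\{\Theta/2,c_0\}$ on $[0,T_1]$. Next compare $D$ with $D-\Theta f_\sharp$, whose Jacobian reaches zero. This gives $\inf J\le C\Theta$. For $t\ge T_1$ the density stays close to $1$. This proves (1) and (2).

For (3), put $\sigma_f=\min_{\mathcal Z}\dot J_f/\dot J_{f_\sharp}$, and fix $\epsilon>0$. We apply (5.3) to $D_*$ and $D_*+f-\sigma f_\sharp$, with $\|f\|_*$ small.

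If $\sigma=\sigma_f-\epsilon\|f\|_*$, then $J-J_*\ge\epsilon\|f\|_*/2$ on a neighborhood of $\{t_*\}\times\mathcal Z$ that depends only on $\epsilon$. So the datum is good.

If $\sigma=\sigma_f+\epsilon\|f\|_*$, a flow surviving until $t_*$ would have $J<0$ at the minimizing point of $\mathcal Z$. So the datum is not good. This proves (3). ∎

## 6. Proof of Theorem 2.6: the critical amplitude

In the variables of (2.1), the initial velocity is $\sigma v_0$, and $\kappa$ is small. Put $v=v_0\circ X_0$. The motion without force is
$$X^f(t)=X_0+\varsigma(t)v,\qquad \varsigma(t)=\sigma(1-e^{-t}).$$
Take $\mathcal K=\{X_0+\varsigma v:0\le\varsigma\le\sigma_0\}$. Its endpoint $Y_*$ is singular only at $a_*=X_0^{-1}(x_*)$. By (2.4), the kernel there is a line and $\nabla^2J_{Y_*}>0$.

The map $Y_*$ is injective. Indeed, of two distinct points with the same image, at least one is regular. All nearby maps would then fail to be injective, including the diffeomorphisms in $\mathcal K$.

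By (2.4), there is a ball $B$ about $a_*$ such that every $Y$ close to $Y_*$ in $C^3$ satisfies
$$
\nabla^2J_Y\ge c,\qquad \operatorname{cof}\nabla Y:\nabla v\le-c\qquad\text{on }B, \tag{6.1}
$$
and $J_Y$ has a unique minimum point, which lies inside $B$. Fix a small $\epsilon>0$, and then $\eta\ll\epsilon$. Constants may depend on $\epsilon$, but not on $\sigma$ or $\kappa$.

### 6.1. The flow is controlled

Suppose that the solution exists on $[0,T]$, with $\kappa T\le1$ and $\|X-X^f\|_6\le\eta$. Since $J(t,a_*)>0$, we have $\varsigma(t)\le\sigma_0+\epsilon/2$. So $X$ stays near $\mathcal K$. By (3.7),
$$
\|X'-\sigma e^{-t}v\|_2\le C\kappa. \tag{6.2}
$$

Define $t_1$ by $\varsigma(t_1)=\sigma_0-\epsilon$, with $t_1=\infty$ if there is no such time. For $t\le t_1$ we have $J\ge c$. If $T\le t_1$, the flow is controlled with $h$ constant and $\Phi_\lambda=C\kappa t$.

Otherwise, put $j(t)=\min_aJ(t,a)$ for $t_1\le t\le T$. This function is smooth, and $j\le1/4$. We distinguish two ranges of time.

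While $\sigma e^{-t}\ge\kappa^{2/3}$, (6.1) and (6.2) give $j'\le-\kappa$.

Afterwards, $\|X'\|_2\le C\kappa^{2/3}$. By (2.3),
$$
J''+J'=\kappa(1-J)+O(|\nabla X'|^2). \tag{6.3}
$$
At the minimum point, $j''=J''-\nabla J'\cdot(\nabla^2J)^{-1}\nabla J'$. Hence, in this second range,
$$j''+j'=\kappa(1-j)+O(\kappa^{4/3})\ge\kappa/2.$$

It follows that $j$ first decreases and then increases, where either phase may be absent. Moreover, the times at which $|j'|\le\kappa/4$ form an interval, on which $j''\ge\kappa/4$. Put $j_0=j-\min j$. On that interval, integration gives $j_0\le2(j')^2/\kappa$. Thus, on all of $[t_1,T]$,
$$
|j'|\ge c\min\{\kappa,(\kappa j_0)^{1/2}\}. \tag{6.4}
$$

Take
$$h(t)=j(\max\{t,t_1\}),\qquad \Phi_\lambda(t)=\int_0^t\big(\omega_\lambda+|h'|/H_\lambda\big).$$
Then $h\le CJ$, and conditions (a) and (c) are immediate. Also $\Phi_1\le C$, and $[0,t_1]$ contributes at most $C$ to each $\Phi_\lambda$.

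On $[t_1,T]$, write $H_\lambda=j_0+\varepsilon$, where $\varepsilon=\min j+\lambda^{-4/5}$. By (6.4),
$$\omega_\lambda\le C(H_\lambda/j_0)^{1/2}|j'|/H_\lambda.$$
Doubling $\lambda$ multiplies the integrand of $\Phi_\lambda$ by $1+O(\varepsilon/H_\lambda)$. Since $j$ has at most two monotone phases,
$$
|\Phi_{2\lambda}-\Phi_\lambda|\le C+C\int_0^\infty\frac{\varepsilon\,dj_0}{j_0^{1/2}(j_0+\varepsilon)^{3/2}}\le C .
$$
So $X$ is $M$-controlled, with $M$ independent of $\sigma$, $\kappa$ and $T$.

### 6.2. Monotonicity in the amplitude

As long as $\|X-X^f\|_{n_0}\le\eta$, Proposition 4.3 bounds $X$ in every $C^n$. Then (3.7) gives $\|X-X^f\|_{n_0}\le C\kappa t$.

Fix a small $\tau_0>0$, and put $T_\kappa=\tau_0/\kappa$. By continuity, these bounds hold on $[0,T_\kappa]$ for as long as the solution exists. Let $\mathcal A$ be the set of $\sigma\ge0$ whose solution exists beyond $T_\kappa$.

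If $\sigma\notin\mathcal A$, then $\min J\to0$ in finite time, by Proposition 2.1. The set $\mathcal A$ is relatively open in $[0,\infty)$. For small $\kappa$, the bounds of Section 6.1 give
$$
[0,\sigma_0-\epsilon]\subset\mathcal A\subset[0,\sigma_0+\epsilon]. \tag{6.5}
$$

Let $\sigma\in\mathcal A$ and $W=\partial_\sigma X$. Proposition 4.4 bounds $W$ in $C^4$. Integrating the linearized equation then gives
$$W=(1-e^{-t})v+O(\tau_0)\quad\text{in }C^1 .$$
Choose $c_1>0$ so small that $J\le c_1$ implies $t\ge t_1$ and $a\in B$. At such points $1-e^{-t}\ge(\sigma_0-\epsilon)/(\sigma_0+\epsilon)\ge1/2$. So (6.1) gives $\partial_\sigma J<0$ there, provided $\tau_0$ is small. Consequently
$$\min\Big\{c_1,\ \min_{[0,T_\kappa]\times\mathbb T^d}J\Big\}$$
is nonincreasing in $\sigma$ on each component of $\mathcal A$.

By continuous dependence, this quantity would tend to zero at a left endpoint not belonging to $\mathcal A$. That is impossible for a positive nonincreasing function. Hence $\mathcal A=[0,\sigma_*)$ for some $\sigma_*$.

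### 6.3. Global existence

Let $\sigma\in\mathcal A$. On $[T_\kappa/2,T_\kappa]$ we have $X'=O(\kappa)$ in every $C^n$. By (6.3),
$$(J+J')'=\kappa\big(1-(J+J')\big)+O(\kappa^2).$$
Therefore $J(T_\kappa)\ge\tau_0/4$ for small $\kappa$. Thus $X(T_\kappa)$ ranges over a set of diffeomorphisms that is bounded in every $C^n$, with Jacobians bounded below. These bounds are independent of $\sigma$ and $\kappa$.

Consider the overdamped equation $\partial_sY=\mathcal F[Y]$ with $Y(0)=X(T_\kappa)$; compare [2]. Its density $1+\varrho$ satisfies
$$\varrho_s+E\cdot\nabla\varrho=-\varrho(1+\varrho),$$
so $\|\varrho\|_0\le Ce^{-s}$. For $m\ge d$, the standard commutator estimate and the logarithmic inequality of [1] give
$$
\frac d{ds}\|\varrho\|_{H^m}\le\big(-1+C\|\varrho\|_0+C\|\nabla E\|_0\big)\|\varrho\|_{H^m},
$$
$$
\|\nabla E\|_0\le Ce^{-s/2}\log\big(e+\|\varrho\|_{H^m}\big).
$$
Hence $\log(e+\|\varrho\|_{H^m})$ stays bounded, and then $\|\varrho\|_{H^m}$ decays exponentially. So $Y$ is global. There is a time $S$, independent of $\sigma$ and $\kappa$, with $\|\varrho(S)\|_{H^d}<\varepsilon_1/2$.

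Put $s=\kappa(t-T_\kappa)$ and $U=X+X'$, and work in $C^{d+2,1/2}$. While $X$ remains near $Y(s)$, equation (2.2) keeps $X'=O(\kappa)$. It also gives
$$\partial_sU=\mathcal F[X]=\mathcal F[U]+O(\kappa).$$
By Proposition 2.1 and Gronwall's inequality, $X=Y+O(\kappa)$ for $0\le s\le S$.

At $s=S$ we therefore have $\|\rho-1\|_{H^d}\le\varepsilon_1/2+O(\kappa)$ and $\|\nabla u\|_{H^d}=O(\kappa)$. Lemma 2.2 applies, so the solution is global and relaxes.

This proves (1) and (2). Since $\epsilon$ can be taken arbitrarily small, (6.5) shows that $\sigma_*\to\sigma_0$ as $\kappa\to0$. ∎

## 7. Application to planar flows

*Proof of Theorem 2.5.* For planar data the flow has the form $X_*=(x(t,a_1),a_2,\dots,a_d)$. As long as $x$ is increasing in $a_1$, equation (2.2) is the linear equation
$$
x''+x'=-\kappa\Big(x-a_1-\int_0^1(x-a_1)\,da_1\Big).
$$
Use this equation to define $x$ for all $t\ge0$. Up to the changes of time scale and label, $J_*=\partial_{a_1}x$ equals $cs$.

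By hypothesis, $J_*$ vanishes at a single point $(t_*,a_{1*})$ of the $(t,a_1)$ plane, and its Hessian there is positive definite. Hence $x(t,\cdot)$ is strictly increasing for every $t$, and $X_*$ solves (2.2) for $t\ne t_*$. It relaxes exponentially, because the linear equation is damped. Conditions (C2) and (C3) hold, with $\mathcal Z=\{a_{1*}\}\times\mathbb T^{d-1}$ and kernel $\mathbb Re_1$.

For an example, let $g$ solve
$$g''+\nu g'+kcg=0,\qquad g(0)=0,\quad g'(0)=1.$$
In all three damping regimes, $|g|$ attains its maximum $g_*$ only at the first maximum point of $g$. Take
$$\rho_0=c,\qquad v_0(x_1)=-\frac{\sin2\pi x_1}{2\pi g_*}.$$
Then $cs=1-\cos(2\pi x_1)\,g(t)/g_*$. This has exactly one zero, and its Hessian there is $\operatorname{diag}(kc,4\pi^2)$. ∎

The expansion in Theorem 2.4(3) shows that the threshold has a corner at these data. This is the exact counterpart of the first-order observation in [24] that transverse perturbations hasten shell crossing.

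**Corollary 7.1.** *Let $D_*$ be as in Theorem 2.5. Let $f$ have zero mean in $(x_2,\dots,x_d)$, and suppose that $\dot J_f$ does not vanish identically on $\mathcal Z$. Then there is $c_f>0$ such that*
$$\Theta(D_*+\varepsilon f)\le-c_f|\varepsilon|\qquad\text{for all small }\varepsilon .$$
*In particular, both signs of $\varepsilon$ lead to blowup. Such variations $f$ exist.*

*Proof.* The map $f\mapsto\dot J_f$ commutes with translations in the last $d-1$ variables. So $\dot J_f$ has zero mean on $\mathcal Z$, and therefore takes both signs there. The inequality follows from Theorem 2.4(3).

For existence, repeat the proof of Lemma 5.3 with $\cos(2\pi a_2)\,\zeta$ in place of $\zeta$. By (3.2), the resulting $\dot J_f$ takes both signs on $\mathcal Z$. Subtracting the transverse mean from $f$ changes $\dot J_f$ on $\mathcal Z$ only by a constant. ∎

## Appendix. Proof of Lemma 2.2

For fixed $\kappa$, results of this type are known; see [8]. We need the uniformity as $\kappa\to0$.

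Put $\varrho=\rho-1$, $q=\operatorname{div}u$, $\Omega=\nabla u-\nabla u^T$ and $D_t=\partial_t+u\cdot\nabla$. Then
$$
D_t\varrho=-q-\varrho q,\qquad D_tq=-q+\kappa\varrho-\operatorname{tr}(\nabla u)^2,\qquad D_t\Omega=-\Omega+Q(\nabla u),
$$
where $Q$ is quadratic. In the $H^d$ norm, $\|\nabla u\|^2$ is comparable to $\|q\|^2+\|\Omega\|^2$. With all norms in $H^d$, define
$$
\mathcal E=\|\varrho\|^2+\frac{\|q\|^2+\|\Omega\|^2}\kappa+\frac{\|\varrho-q\|^2}{1+\kappa^2},\qquad \mathcal D=\kappa\|\varrho\|^2+\frac{\|\nabla u\|^2}\kappa .
$$
The linear terms contribute
$$
-\frac{\|q\|^2+\|\Omega\|^2}\kappa-\frac{\kappa\,\langle\varrho,\varrho-q\rangle}{1+\kappa^2}\le-c\mathcal D
$$
to $\mathcal E'/2$. Since $d>d/2$, the product and commutator estimates bound the transport and quadratic terms by
$$C\|\nabla u\|\big(\|\varrho\|^2+\|\varrho\|\|\nabla u\|+\kappa^{-1}\|\nabla u\|^2\big)\le C\mathcal E^{1/2}\mathcal D.$$
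The constants are uniform for $\kappa\le\kappa_1$, and $\mathcal D\ge c\kappa\mathcal E$.

So $\mathcal E$ decays exponentially if it is initially small. This keeps $\rho$ near $1$ and bounds $\nabla u$ in a Hölder space, and Proposition 2.1 gives global existence. The mean of $u$ also decays, because $\int\rho u=e^{-t}\int\rho_0u_0$. ∎
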